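\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\tl}{tl}
\DeclareMathOperator{\bl}{bl}

\begin{document}
\title{Approximating Tree-Length: A Factor of $2$, and Hardness Below $5/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tree-length is a standard measure of how closely the metric of a network resembles a tree.
Dourisboure and Gavoille introduced it together with a $3$-approximation algorithm, and they conjectured that a second algorithm achieves the ratio $2$.
Yancey disproved that conjecture, and the best ratio attainable in polynomial time has been known only to lie between $3/2$ and $3$.

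We improve both bounds.
We show that a $2$-approximation does exist: a simple greedy rule achieves it for arbitrary edge weights, and on an unweighted graph of tree-length $t$ it finds a tree-decomposition of length at most $2t-1$.
We then prove that for every fixed $k$ it is NP-hard to distinguish unweighted graphs of tree-length at most $3k$ from those of tree-length at least $5k$.
So unless $\mathrm{P}=\mathrm{NP}$, no ratio below $5/3$ is possible, and the bound $2t-1$ is optimal for each $t \leq 3$.
\end{abstract}

\maketitle

AMS Classification: 05C12, 05C85, 68Q17, 68W25

\section{Motivation}

Many algorithms for networks are efficient when the network looks like a tree from far away.
Tree-length makes this condition precise by asking for a tree-decomposition in which each bag has small diameter.
Graphs of small tree-length have sparse additive spanners \cite{DDGY}, and the parameter governs algorithms for metric dimension \cite{BFGR} and for reconstructing a network from distance queries \cite{BG}.
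In unweighted graphs it is coarsely equivalent to the least distortion of an embedding into a tree, and to many other measures of tree-likeness \cite{CDNRV,BS,Dr}.
Yancey \cite{Y} extended several of these equivalences to weighted graphs.
To use such results one needs a decomposition in hand, so it matters how good a decomposition can be found efficiently.

All graphs are finite.
A graph $G=(V,E)$ whose tree-length we consider is connected, and it may have nonnegative edge weights, which represent lengths.
We write $d(u,w)$ for the distance in $G$, and the diameter of a vertex set is always measured with $d$.
A \emph{tree-decomposition} $(T,\phi)$ consists of a tree $T$ and a nonempty subtree $\phi(u)$ for each vertex $u$, such that $\phi(u)\cap\phi(w)\neq\emptyset$ for every edge $uw$.
The \emph{bag} of a node $z$ of $T$ is $\{u : z\in\phi(u)\}$.
The \emph{length} of the decomposition is the largest diameter of a bag, and the \emph{tree-length} $\tl(G)$ is the smallest length of a tree-decomposition of $G$.

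\subsection{Approximating Tree-Length}

Dourisboure and Gavoille \cite{DG} showed that breadth-first layering approximates the tree-length of an unweighted graph within a factor of $3$.
They proposed another method, the Disk Tree algorithm, and conjectured that a refinement of it is a $2$-approximation.
Yancey \cite{Y} gave a counterexample.
That left open the question behind the conjecture, which is whether any efficient algorithm has ratio $2$.
Dragan's 2025 overview \cite{Dr} still records $3$ as the best known ratio.
Our first result answers the question.

\begin{theorem}\label{algorithm thm}
There is an algorithm that, given a weighted graph $G$, constructs a tree-decomposition of length at most $2\tl(G)$ in $O(|V||E|+|V|^2\log|V|)$ time.
If $G$ is unweighted and has an edge, then the length is at most $2\tl(G)-1$.
\end{theorem}

The algorithm also produces a certificate that its output is this close to optimal.
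Two vertex sets \emph{touch} if they intersect or are joined by an edge.
A \emph{bramble} \cite{ST} is a family of nonempty connected vertex sets that pairwise touch, and a \emph{cover} of a bramble is a vertex set that meets every member.
Let $\bl(G)$ be the smallest number such that every bramble of $G$ has a cover of diameter at most $\bl(G)$.

\begin{theorem}\label{duality thm}
Every weighted graph satisfies $\bl(G)\leq\tl(G)\leq 2\bl(G)$.
\end{theorem}

\subsection{The Limits of Approximation}

Lokshtanov \cite{L} proved that it is NP-complete to decide whether $\tl(G)\leq 2$.
This excludes ratios below $3/2$, which is the strongest previous lower bound we know of.
Our second result shows that $3/2$ is not the true threshold.

\begin{theorem}\label{hardness thm}
For every fixed integer $k\geq 1$, it is NP-hard to distinguish unweighted graphs with $\tl(G)\leq 3k$ from unweighted graphs with $\tl(G)\geq 5k$.
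\end{theorem}

\begin{corollary}\label{tight cor}
Suppose that $\mathrm{P}\neq\mathrm{NP}$.
\begin{enumerate}
\item For all $\epsilon>0$ and $C$, no polynomial-time algorithm finds a tree-decomposition of length at most $(5/3-\epsilon)\tl(G)+C$ for every unweighted graph $G$.
\item For each $t\in\{1,2,3\}$, the smallest length that a polynomial-time algorithm can guarantee on unweighted graphs with $\tl(G)\leq t$ is exactly $2t-1$.
\end{enumerate}
\end{corollary}

Part (1) follows from Theorem \ref{hardness thm} with $3\epsilon k>C$.
In part (2) the upper bound is Theorem \ref{algorithm thm}.
The lower bound is trivial for $t=1$, it is Lokshtanov's theorem for $t=2$, and it is Theorem \ref{hardness thm} for $t=3$.

We do not determine where in $[5/3,2]$ the best possible ratio lies.
For instance, we do not know whether a decomposition of length $6$ can be found efficiently when $\tl(G)=4$.

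\subsection{Structure and Definitions}

Section \ref{greedy sec} contains the proofs of Theorems \ref{algorithm thm} and \ref{duality thm}.
The proof of Theorem \ref{hardness thm} has two steps.
Section \ref{frame sec} reduces a promise problem about subtrees of a tree to tree-length, and Section \ref{coloring sec} reduces approximate hypergraph coloring to that promise problem.

For $R\subseteq V$, let $N(R)$ be the set of vertices outside $R$ that have a neighbor in $R$.
Let $B_r(u)=\{w: d(u,w)\leq r\}$; this set is connected.
For a tree-decomposition $(T,\phi)$ and a vertex set $X$, let $\phi(X)=\bigcup_{u\in X}\phi(u)$.
We use two standard facts throughout.
\begin{itemize}
\item If $X$ is connected, then $\phi(X)$ is a subtree.
\item (Helly property) Subtrees of a tree that pairwise intersect have a common node.
\end{itemize}

\section{A Greedy Algorithm}\label{greedy sec}

\subsection{Historical Review}

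The layering method of \cite{DG} sorts the vertices by their distance from a root and splits each layer according to connectivity away from the root.
Its weighted analogue in \cite{Y} gives length at most $3\tl(G)+9W/2$, where $W$ is the largest edge weight, provided that every edge is a shortest path.

The Disk Tree algorithm instead adds one bag at a time, and it keeps the boundary of each unfinished component of small diameter.
We keep this invariant.
The difference is that Disk Tree draws each new bag from a ball around one boundary vertex, while we add a single vertex that may lie anywhere in the component.
Our analysis uses the observation of Seymour and Thomas \cite{ST} that every bramble is covered by a bag.
Brambles were related to tree-length by Dragan \cite{Dr}, who proved that tree-length is small if and only if every bramble is covered by a ball of small radius.

\subsection{The Algorithm}

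\begin{definition}[greedy decomposition]\label{greedy defn}
For a nonempty connected set $R\subseteq V$ and $v\in R$, let
$$f_R(v)=\max\{d(v,y): y\in N(R)\},$$
where the maximum over the empty set is $0$.
To \emph{process} $R$, choose $v_R\in R$ that minimizes $f_R$, and create a node with bag $N(R)\cup\{v_R\}$.
Then process each component of $G[R\setminus\{v_R\}]$, and make its node a child of the node of $R$.
The \emph{greedy decomposition} is the result of processing $V$.
\end{definition}

We call the processed sets \emph{regions}, and we identify each region with its node.

\begin{lemma}\label{valid lemma}
The greedy decomposition is a tree-decomposition, and its length is $\max_R f_R(v_R)$.
Moreover, for each region $R\neq V$, the diameter of $N(R)$ is at most the largest value of $f_Q(v_Q)$ over the proper ancestors $Q$ of $R$.
\end{lemma}
\begin{proof}
If $R$ is a child of $Q$, then
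\begin{equation}\label{boundary eq}
N(R)\subseteq N(Q)\cup\{v_Q\}.
\end{equation}
Each vertex $u$ is chosen in exactly one region.
If $u$ is in the bag of any other region $R$, then $u\in N(R)$, so $R\neq V$ and by (\ref{boundary eq}) the bag of the parent of $R$ contains $u$.
Hence the nodes whose bags contain $u$ form a subtree.

Let $uw$ be an edge, and consider the smallest region that contains both ends.
One end, say $u$, is chosen there, since otherwise both ends would pass to the same child.
The region in which $w$ is chosen does not contain $u$, so its bag contains both $u$ and $w$.
Thus we have a tree-decomposition.

The diameter of the bag of $R$ is the larger of $f_R(v_R)$ and the diameter of $N(R)$.
The remaining statements follow from this and (\ref{boundary eq}) by induction on the depth of $R$.
\end{proof}

The idea of the next proof is to look at the first moment at which the algorithm creates a bag of the largest diameter.
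The boundary of the current region has smaller diameter, so balls of half that radius around the boundary vertices pairwise touch.
Together with the region itself, these balls form a bramble.

\begin{lemma}\label{bramble lemma}
If the greedy decomposition has length $\ell>0$, then $G$ has a bramble for which every cover has diameter at least $\ell/2$.
If $G$ is unweighted, then $\ell/2$ can be replaced by $(\ell+1)/2$.
\end{lemma}
\begin{proof}
Among the regions with $f_R(v_R)=\ell$, choose $R$ closest to the root.
Because $\ell>0$ we have $R\neq V$.
By Lemma \ref{valid lemma}, the diameter of $N(R)$ is less than $\ell$.
Let $r=\lfloor(\ell-1)/2\rfloor$ if $G$ is unweighted, and let $r=\ell/2$ otherwise.
We claim that
$$\mathcal{B}=\{R\}\cup\{B_r(y): y\in N(R)\}$$
is a bramble.

Each ball touches $R$, because its center has a neighbor in $R$.
Let $y,y'\in N(R)$.
Suppose that a vertex on a shortest path from $y$ to $y'$ is outside of $B_r(y)\cup B_r(y')$.
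Then $d(y,y')\geq 2r+2\geq\ell$ in the unweighted case, and $d(y,y')>2r=\ell$ otherwise, which is a contradiction.
So the two balls together contain the path, and therefore they touch.
This proves the claim.

Let $S$ be a cover of $\mathcal{B}$, and let $v\in S\cap R$.
By the choice of $v_R$ we have $f_R(v)\geq\ell$, so some $y\in N(R)$ has $d(v,y)\geq\ell$.
There is a vertex $u\in S\cap B_r(y)$, and $d(v,u)\geq\ell-r$.
This is the stated bound in both cases.
\end{proof}

\begin{proof}[Proof of Theorems \ref{algorithm thm} and \ref{duality thm}]
Let $(T,\phi)$ have length $\tl(G)$, and let $\mathcal{B}$ be any bramble.
The subtrees $\phi(X)$ for $X\in\mathcal{B}$ pairwise intersect, so by the Helly property some bag covers $\mathcal{B}$.
Hence $\bl(G)\leq\tl(G)$.
By Lemma \ref{bramble lemma}, the length $\ell$ of the greedy decomposition satisfies
$$\tl(G)\leq\ell\leq 2\bl(G)\leq 2\tl(G).$$
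If $G$ is unweighted and has an edge, then $\ell\geq1$ and the lemma gives $\ell\leq 2\bl(G)-1\leq2\tl(G)-1$.

It remains to bound the running time.
All distances can be computed in $O(|V||E|+|V|^2\log|V|)$ time \cite{FT}.
There are $|V|$ regions, and for each of them we find $N(R)$ and the children of $R$ in $O(|E|)$ time.
To evaluate $f_R$, we keep for each vertex $v$ a heap ordered by distance from $v$, with the farthest element on top.
When $v_Q$ is chosen, we insert it into the heap of every other vertex of $Q$.
To compute $f_R(v)$, we discard elements from the top of the heap of $v$ until the top is in $N(R)$.

This is correct because every vertex of $N(R)$ was chosen in a proper ancestor of $R$, and a discarded vertex has no neighbor in $R$ or in any descendant of $R$.
There are at most $|V|^2$ insertions, so the heaps take $O(|V|^2\log|V|)$ time in total.
\end{proof}

\section{From Subtrees to Distances}\label{frame sec}

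\subsection{Frames}

Lokshtanov's reduction starts from the chordal sandwich problem \cite{GKS}.
That problem amounts to finding a tree-decomposition in which certain pairs of vertices never share a bag.
For Theorem \ref{hardness thm} we want the forbidden pairs to be at distance $5$, and the pairs that a solution might use to be at distance at most $3$.

This is not possible for an arbitrary instance.
Suppose that $(T,\phi)$ has length $3$, and let $\psi(u)=\phi(B_1(u))$.
If $d(u,w)\leq3$, then $\psi(u)$ meets $\psi(w)$, even if this particular decomposition never puts $u$ and $w$ together.
If $d(u,w)\geq5$, then $\psi(u)$ misses $\phi(w)$.
In this section we show that these are the only restrictions that a reduction has to respect.

\begin{definition}\label{frame defn}
A \emph{frame} is a graph $F$ with two symmetric relations on its vertices, called \emph{conflict} and \emph{compatibility}.
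We require that each vertex is compatible with itself and with its neighbors, and that no compatible pair is in conflict.

A \emph{layout} is a tree-decomposition $(T,\phi)$ of $F$ in which no bag contains a pair in conflict.
It is \emph{strong} if there are subtrees $\psi(u)\supseteq\phi(u)$ of $T$ such that for all $u,w\in V(F)$:
\begin{itemize}
\item[(S1)] if $\phi(u)\cap\phi(w)\neq\emptyset$, then $u$ and $w$ are compatible;
\item[(S2)] if $u$ and $w$ are compatible, then $\psi(u)\cap\psi(w)\neq\emptyset$;
\item[(S3)] if $u$ and $w$ are in conflict, then $\psi(u)\cap\phi(w)=\emptyset$.
\end{itemize}
\end{definition}

For an unweighted graph $G$, let $G^{1/k}$ be obtained by replacing each edge with a path of $k$ edges.

\begin{proposition}\label{realization prop}
Given a frame $F$, we can construct in polynomial time a connected unweighted graph $G$ such that for every $k\geq1$:
\begin{enumerate}
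\item if $F$ has a strong layout, then $\tl(G^{1/k})\leq3k$;
\item if $F$ has no layout, then $\tl(G^{1/k})\geq5k$.
\end{enumerate}
\end{proposition}

\subsection{The Graph of a Frame}

The graph $G$ has three kinds of vertices, and it has no edges other than those described here.

\begin{itemize}
\item \emph{Base vertices.}
Replace each edge $uw$ of $F$ by a path $u=c_0,c_1,\ldots,c_6=w$.
The vertices of the resulting graph are the base vertices.
Each base vertex $c$ receives sets $A(c)\subseteq A^+(c)\subseteq V(F)$.
For $u\in V(F)$, let $A(u)=A^+(u)=\{u\}$.
On the path that replaces $uw$, let $A^+(c_i)=\{u,w\}$ for $1\leq i\leq5$, and let
$$A(c_1)=A(c_2)=\{u\},\qquad A(c_3)=\{u,w\},\qquad A(c_4)=A(c_5)=\{w\}.$$

\item \emph{Links.}
For each ordered pair $(c,c')$ of base vertices such that the members of $A^+(c)\cup A^+(c')$ are pairwise compatible, add a vertex $m(c,c')$ adjacent to $c$.
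If $c\neq c'$, join $m(c,c')$ to $m(c',c)$.
Note that $m(c,c)$ exists for every $c$.

\item \emph{Hubs.}
For each nonempty $Z\subseteq V(F)$ that has at most four elements and contains no pair in conflict, add a vertex $h_Z$.
Join all hubs to each other, and join $h_Z$ to $m(c,c')$ whenever $A(c)\subseteq Z$.
\end{itemize}

The graph $G$ has polynomial size.
It is connected, since each base vertex is adjacent to a link and each link $m(c,c')$ is adjacent to the hub $h_{A(c)}$.
The device of controlling distances with auxiliary vertices that go into every bag, as the hubs will, is borrowed from \cite{L}.

For $u\in V(F)$, let $K_u$ be the set of base vertices $c$ with $u\in A(c)$.
Each $K_u$ is connected, and $K_u\cap K_w\neq\emptyset$ for every edge $uw$ of $F$.

\begin{claim}\label{far claim}
If $u$ and $w$ are in conflict, then the distance in $G$ between $K_u$ and $K_w$ is at least $5$.
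\end{claim}
\begin{proof}
Assign a set $\Lambda(p)\subseteq V(F)$ to each vertex $p$ of $G$ by
$$\Lambda(c)=A^+(c),\qquad\Lambda(m(c,c'))=A^+(c)\cup A^+(c'),\qquad\Lambda(h_Z)=Z.$$
None of these sets contains a pair in conflict.
We show that $u\in\Lambda(p)$ whenever $p$ is within distance $2$ of $K_u$.
The same then holds for $w$, so no vertex is within distance $2$ of both sets, and the claim follows.

Consider a path with at most two edges from some $c\in K_u$ to $p$.
If it uses only base vertices, then $p$ is $u$ or an inner vertex of a path that replaces an edge at $u$, and so $u\in A^+(p)$.
If its first step is to a base vertex $c_*$ and its second step is to a link, then $u\in A^+(c_*)\subseteq\Lambda(p)$.
Otherwise its first step is to a link $m(c,c')$.
Then $p$ is that link, or $m(c',c)$, or a hub $h_Z$ with $A(c)\subseteq Z$, and in each case $u\in\Lambda(p)$.
\end{proof}

\begin{claim}\label{near claim}
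If $F$ has a strong layout, then $\tl(G)\leq3$.
\end{claim}
\begin{proof}
Let $T,\phi,\psi$ be as in Definition \ref{frame defn}, and define
$$\theta(c)=\bigcap_{u\in A^+(c)}\phi(u),\qquad\theta(m(c,c'))=\bigcap_{u\in A(c)}\psi(u),\qquad\theta(h_Z)=T.$$
The subtree $\theta(c)$ is nonempty because $A^+(c)$ is a vertex or an edge of $F$.
On the path that replaces $uw$, every $\theta(c_i)$ contains $\phi(u)\cap\phi(w)$.
We also have $\theta(c)\subseteq\theta(m(c,c'))$.
If $m(c,c')$ exists, then by (S2) the subtrees $\psi(u)$ for $u\in A(c)\cup A(c')$ pairwise intersect.
By the Helly property, $\theta(m(c,c'))$ meets $\theta(m(c',c))$.
So $(T,\theta)$ is a tree-decomposition of $G$.

The hubs form a clique, each link is adjacent to a hub, and each base vertex is adjacent to a link.
Therefore a hub is within distance $3$ of every vertex, and any two links are within distance $3$ of each other.
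Two kinds of pairs remain.

Suppose that distinct base vertices $c$ and $c'$ share a bag.
By (S1) the members of $A^+(c)\cup A^+(c')$ are pairwise compatible, so $G$ contains the path $c,\ m(c,c'),\ m(c',c),\ c'$.

Suppose that a base vertex $c$ and a link $m(c',c'')$ share a bag.
Then $\phi(w)$ meets $\psi(u)$ for all $w\in A(c)$ and $u\in A(c')$.
By (S3), the set $Z=A(c)\cup A(c')$ contains no pair in conflict.
So $G$ contains the path $c,\ m(c,c),\ h_Z,\ m(c',c'')$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{realization prop}]
Passing from $G$ to $G^{1/k}$ multiplies the distances between the vertices of $G$ by $k$.
For (1), start with the decomposition from Claim \ref{near claim}.
For each edge of $G$, take a node whose bag contains both ends, and attach to it a leaf whose bag is the path that replaces that edge.
The result is a tree-decomposition of $G^{1/k}$ of length at most $3k$.

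For (2), suppose that $G^{1/k}$ has a tree-decomposition $(T,\theta)$ of length less than $5k$.
Let $K_u'$ consist of $K_u$ and the paths that replace the edges of $G$ with both ends in $K_u$.
This set is connected, so $\phi(u)=\theta(K_u')$ is a subtree.
If $uw$ is an edge of $F$, then $K_u$ meets $K_w$, so $\phi(u)$ meets $\phi(w)$.

Now let $u$ and $w$ be in conflict.
The sets $K_u'$ and $K_w'$ are disjoint, and a path between them must leave the first through $K_u$ and enter the second through $K_w$.
By Claim \ref{far claim} it has length at least $5k$.
Hence $\phi(u)\cap\phi(w)=\emptyset$, and $(T,\phi)$ is a layout of $F$.
\end{proof}

\section{Hardness of Approximation}\label{coloring sec}

A hypergraph is \emph{$c$-colorable} if its vertices can be colored with $c$ colors so that no edge is monochromatic.
We reduce from the following theorem of Dinur, Regev, and Smyth.

\begin{theorem}[\cite{DRS}]\label{DRS thm}
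For every fixed $c\geq2$, it is NP-hard to distinguish $3$-uniform hypergraphs that are $2$-colorable from those that are not $c$-colorable.
\end{theorem}

Fix a $3$-uniform hypergraph $H$ without isolated vertices.
Write each edge as $e=\{e_1,e_2,e_3\}$ in a fixed order, with subscripts taken modulo $3$.
We will construct a frame that has a strong layout if $H$ is $2$-colorable, and has no layout unless $H$ is $6$-colorable.

Here is the plan.
The frame consists of many paths with common ends, and any layout has to sweep across all of them.
One would like to read a coloring from a single bag of the sweep, but condition (S2) severely limits the conflicts that can be imposed on one bag.
We therefore place six different tests along the paths.
A layout can evade any one of the tests, but each vertex of $H$ has to submit to at least one of them, and the three vertices of an edge cannot all pass the same test.

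\subsection{Gates}

For each edge $e$ of $H$ we create four \emph{gates} $\alpha,\beta,\gamma,\delta$.
The gates $\alpha$ and $\beta$ are \emph{owned} by $e_1$, the gate $\gamma$ is owned by $e_2$, and $\delta$ is owned by $e_3$.
Each gate $g$ has a \emph{lower slot} $g^-$ and an \emph{upper slot} $g^+$.
The following seven pairs of slots of $e$ \emph{clash}:
$$\gamma^-\delta^-,\qquad\alpha^-\gamma^-,\quad\alpha^-\gamma^+,\quad\alpha^+\delta^+,\qquad\beta^-\delta^-,\quad\beta^-\delta^+,\quad\beta^+\gamma^+.$$
There are no other clashes.
In particular, slots that come from different edges do not clash.

\begin{lemma}\label{gate lemma}
Let $e$ be an edge of $H$.
\begin{enumerate}
\item Any selection of one slot from each of the four gates of $e$ contains a clash.
\item Suppose that the vertices of $e$ are colored red and blue, and at least one is blue.
Then we can choose one slot in each gate of $e$ with a red owner so that the following holds.
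If a chosen slot $p$ clashes with a slot $q$, then either the gate of $q$ has a blue owner, or $p$ and $q$ are both lower slots and the upper slot of the gate of $q$ is chosen.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\delta^+$ is selected, then $\alpha^+$ clashes with it, and $\alpha^-$ clashes with both slots of $\gamma$.
If $\gamma^+$ is selected, then $\beta^+$ clashes with it, and $\beta^-$ clashes with both slots of $\delta$.
Otherwise $\gamma^-$ and $\delta^-$ are selected.
This proves (1).

For (2) there are three cases.
If $e_1$ is blue, choose the upper slot in each gate with a red owner; these slots clash only with slots of $\alpha$ and $\beta$.
If $e_1$ is red and $e_2$ is blue, choose $\alpha^-$ and $\beta^+$, and also $\delta^-$ if $e_3$ is red.
The only clash of a chosen slot that does not involve $\gamma$ has $p=\delta^-$ and $q=\beta^-$.
If $e_1$ and $e_2$ are red, then $e_3$ is blue, and we choose $\alpha^+$, $\beta^-$, and $\gamma^-$.
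The only clash of a chosen slot that does not involve $\delta$ has $p=\gamma^-$ and $q=\alpha^-$.
\end{proof}

\subsection{The Frame of a Hypergraph}

The graph $F$ consists of two vertices $s,\bar s$ and internally disjoint paths between them, which we call \emph{tracks}.
Each vertex $v$ of $H$ has one track for every tuple
$$(g,\ g',\ e,\ \bar g,\ \bar g',\ \bar e)$$
in which $g,g',\bar g,\bar g'$ are gates owned by $v$, and $e,\bar e$ are edges that contain $v$.
The six coordinates vary independently, and repetitions are allowed.
The vertices of this track are, in order,
$$s,\ a^-,\ a^+,\ b^-,\ b^+,\ y,\ x,\ \bar x,\ \bar y,\ \bar b^+,\ \bar b^-,\ \bar a^+,\ \bar a^-,\ \bar s.$$
We refer to the letter of a vertex, with or without its bar, as its \emph{type}.
The vertices $a^-,a^+$ are \emph{copies} of the lower and upper slot of $g$, and $b^-,b^+$ are copies of the lower and upper slot of $g'$.
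The vertices $y$ and $x$ both have the \emph{label} $(e,i)$, where $v=e_i$.
The barred vertices are treated in the same way using $\bar g,\bar g',\bar e$.

Let $L$ be the set of all vertices of type $s$, $a$, $b$, or $y$, and let $\bar L$ be the set of all vertices of type $\bar s$, $\bar a$, $\bar b$, or $\bar y$.
The following pairs are in conflict:
\begin{itemize}
\item[(C1)] two vertices of type $a$, or two vertices of type $b$, that are copies of slots that clash;
\item[(C2)] a vertex of type $y$ with label $(e,i)$ and a vertex of type $x$ with label $(e,i+1)$;
\item[(C3)] the vertex $s$ and any vertex of type $x$;
\item[(C4)] any vertex of $L$ and any vertex of $\bar L$.
\end{itemize}
We also include the mirror images of (C1)--(C3), in which every type is barred.

Give each vertex $u$ a set $I(u)\subseteq\{1,2,3,4\}$ according to its type:
$$\begin{array}{c|cccccc}
\text{type} & s,\ a & b,\ y & x & \bar x & \bar b,\ \bar y & \bar s,\ \bar a\\ \hline
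I(u) & \{1\} & \{1,2\} & \{2,3,4\} & \{1,2,3\} & \{3,4\} & \{4\}
\end{array}$$
Two vertices $u,w$ are compatible if they are not in conflict and $I(u)\cap I(w)\neq\emptyset$.
Adding or removing a bar acts on these sets by $i\mapsto5-i$, so the construction is symmetric between its two ends.

The only conflicts inside a single track come from (C3), its mirror image, and (C4), and none of these joins consecutive vertices.
Consecutive vertices of a track have intersecting sets $I$.
So $F$ is a frame, and it can be built in polynomial time.

\subsection{From a Coloring to a Strong Layout}

\begin{lemma}\label{completeness lemma}
If $H$ is $2$-colorable, then $F$ has a strong layout.
\end{lemma}
\begin{proof}
Color $H$ red and blue with no monochromatic edge, and give each track the color of its vertex.
Choose slots for every edge by Lemma \ref{gate lemma}(2).

\emph{The sweep.}
Put one token on each track, at $s$.
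A \emph{move} advances one token along its track, and it \emph{skips} the vertices strictly between the old and the new position.
We make moves one at a time in four phases.
\begin{itemize}
\item Phase 1. Each blue token moves to $y$.
After that, each red token moves to whichever of $a^-,a^+$ is a copy of a chosen slot, and the tokens that go to $a^+$ move before those that go to $a^-$.
\item Phase 2. Each blue token moves from $y$ to $\bar x$.
\item Phase 3. Each red token moves to whichever of $b^-,b^+$ is a copy of a chosen slot, and the tokens that go to $b^+$ move before those that go to $b^-$.
\item Phase 4. Each red token moves to $x$.
\end{itemize}
Phases 2 and 4 obey the following \emph{order rule}.
If $e_i$ and $e_{i+1}$ have the same color, then all tracks whose $y$ and $x$ have label $(e,i)$ move before all tracks whose $y$ and $x$ have label $(e,i+1)$.
The rule can be satisfied because no edge is monochromatic, so each edge has only one such $i$.
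At the end the red tokens are at $x$ and the blue tokens are at $\bar x$.

\emph{The tree.}
Form a path whose nodes are, from left to right: a node $o_1$, one node for each move of Phases 1 and 2, a node $o_2$, one node for each move of Phases 3 and 4, and a node $o$.
The bags of $o_1$, $o_2$, and $o$ consist of the positions of the tokens at those moments.
The bag of a move consists of all positions that hold a token just before or just after it.
To the node of each move attach a \emph{pendant node}, whose bag is the part of the track from the old position to the new position, inclusive.

Now run the mirror image of this sweep from $\bar s$.
In it we exchange the two colors, and we choose the slots by applying Lemma \ref{gate lemma}(2) to the exchanged coloring.
Call the counterparts of $o_1$ and $o_2$ in this second sweep $o_4$ and $o_3$.
In terms of the original colors, the second sweep also ends with the red tokens at $x$ and the blue tokens at $\bar x$.
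Identify the final nodes of the two sweeps.
The resulting tree $T$ consists of pendant nodes and a path through $o_1,o_2,o,o_3,o_4$, which we call the \emph{spine}.

When the spine is read from left to right, the token on each track advances from $s$ to $\bar s$.
Call a vertex \emph{occupied} if it holds a token at some time.
An occupied vertex lies in the bags of an interval of the spine, and of some pendant nodes attached to that interval.
Any other vertex is skipped by one move, and it lies only in the pendant bag of that move.
Every edge of $F$ lies in a pendant bag.
So the bags define a tree-decomposition $(T,\phi)$ of $F$.

Let $\psi(u)$ be the smallest subtree that contains $\phi(u)$ and the nodes $o_i$ for $i\in I(u)$.
Condition (S2) is then immediate.

\emph{Condition} (S3).
A pendant node is in $\psi(u)$ only if it is in $\phi(u)$.
A pendant bag of the first sweep lies within one track, either between $s$ and $y$ (Phases 1 and 3) or between $b^-$ and $\bar x$ (Phases 2 and 4).
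So it contains no pair in conflict, and the same holds in the second sweep.
It remains to consider the spine.

Call the set of spine nodes in $\psi(u)$ the \emph{span} of $u$.
It is the smallest interval that contains the nodes $o_i$ for $i\in I(u)$ and the spine nodes at which $u$ is occupied or skipped.
We must show that if $w$ is occupied and is in conflict with $u$, then $\phi(w)$ misses the span of $u$.
By symmetry it suffices to check (C1)--(C4).

\begin{itemize}
\item[(C1)] Here $w$ is a copy of a chosen slot on a red track, and it first appears at a red move of Phase 1 (type $a$) or Phase 3 (type $b$).
By Lemma \ref{gate lemma}(2) there are two possibilities.
Either $u$ is on a blue track, and it is skipped in Phase 1 before any red move.
Or $u$ and $w$ are copies of lower slots, and $u$ is skipped in the same phase by a move to a copy of an upper slot.
In both cases $u$ is skipped before the move onto $w$.
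That move also comes after $o_1$, and for type $b$ it comes after $o_2$.
So the span of $u$ ends before $w$ appears.

\item[(C2)] Let $y$ have label $(e,i)$ and let $x$ have label $(e,i+1)$.

Suppose that $w=y$.
Then $e_i$ is blue, and $y$ last appears at the Phase 2 move of its track.
If $e_{i+1}$ is red, then the span of $x$ begins at $o_2$.
If $e_{i+1}$ is blue, then the span of $x$ begins at the Phase 2 move that skips $x$, which is later by the order rule.

Suppose that $w=x$.
Then $e_{i+1}$ is red, and $x$ first appears at the Phase 4 move of its track.
If $e_i$ is blue, then the span of $y$ ends at $o_2$.
If $e_i$ is red, then the span of $y$ ends at the Phase 4 move that skips $y$, which is earlier by the order rule.

\item[(C3)] The span of $s$ ends at the last move of Phase 1, and the span of each vertex of type $x$ begins after Phase 1.

\item[(C4)] The span of a vertex of $L$ is strictly to the left of $o$, and the span of a vertex of $\bar L$ is strictly to the right of $o$.
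\end{itemize}

\emph{Condition} (S1).
By (S3), no bag contains a pair in conflict, so $(T,\phi)$ is a layout.
It remains to see that the sets $I(u)$ within a bag have a common element, and by symmetry we consider only the first sweep.
The spine bags up to the end of Phase 3, and the pendant bags of Phases 1 and 3, contain only the types $s,a,b,y,\bar x$.
All of these have $1\in I(u)$.
The other bags of the first sweep contain only the types $b,y,x,\bar x$, and all of these have $2\in I(u)$.
\end{proof}

\subsection{From a Layout to a Coloring}

\begin{lemma}\label{soundness lemma}
If $F$ has a layout, then $H$ is $6$-colorable.
\end{lemma}
\begin{proof}
Let $(T,\phi)$ be a layout.
Subdivide every edge of $T$ once, and let the bag of each new node be the intersection of the bags of its two neighbors.
This is still a layout.
If $\phi(X)$ and $\phi(X')$ are disjoint subtrees, then they are now not adjacent.
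So some node lies strictly between them, and this node belongs to every subtree that meets both.

The sets $L$ and $\bar L$ are connected, and by (C4) the subtrees $\phi(L)$ and $\phi(\bar L)$ are disjoint.
Let $\mu$ be a node strictly between them.
Every track meets both $L$ and $\bar L$, so it has a vertex in the bag of $\mu$, and this vertex has type $x$ or $\bar x$.

Let $X$ be the set of vertices of type $x$ in the bag of $\mu$.
If $X$ is nonempty, then $\phi(X)$ is a subtree, because each of its parts contains $\mu$, and it is disjoint from $\phi(s)$ by (C3).
Let $\nu$ be a node strictly between $\phi(s)$ and $\phi(X)$.
If $X$ is empty, let $\nu$ be any node.
We say that a track \emph{passes}
\begin{itemize}
\item test $1$ if one of its vertices $a^-,a^+$ is in the bag of $\nu$;
\item test $2$ if one of its vertices $b^-,b^+$ is in the bag of $\nu$;
\item test $3$ if its vertex $y$ is in the bag of $\nu$ and its vertex $x$ is in the bag of $\mu$.
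\end{itemize}
If the vertex $x$ of a track is in $X$, then the part of the track from $s$ to $x$ has a vertex in the bag of $\nu$.
That vertex is neither $s$ nor $x$, so the track passes one of these three tests.
Define a node $\bar\nu$ and tests $4,5,6$ symmetrically, using $\mu$ and the barred vertices.
Then every track passes at least one of the six tests.

Let $v$ be a vertex of $H$.
We claim that there is a $j\in\{1,\ldots,6\}$ such that every possible value of coordinate $j$ occurs in the tuple of some track of $v$ that passes test $j$.
If not, choose for each $j$ a value that does not occur.
The track of $v$ whose tuple consists of these six values passes no test, which is a contradiction.
Color $v$ with such a $j$.

Suppose that an edge $e$ is monochromatic, with color $j$.
By symmetry we may assume that $j\leq3$.

If $j=1$, then each of the four gates of $e$ has a slot with a copy of type $a$ in the bag of $\nu$.
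By Lemma \ref{gate lemma}(1) and (C1), that bag contains a pair in conflict, which is impossible.
The case $j=2$ is the same with type $b$.

If $j=3$, then for each $i\in\{1,2,3\}$ there are adjacent vertices $y_i$ and $x_i$, of types $y$ and $x$ and with label $(e,i)$, such that $\nu\in\phi(y_i)$ and $\mu\in\phi(x_i)$.
Let $P$ be the path in $T$ from $\nu$ to $\mu$.
The subtree $\phi(y_i)$ meets $P$ in an initial segment; let $p_i$ be its last node.
The subtree $\phi(x_i)$ meets $P$ in a final segment.
By the Helly property applied to $\phi(y_i)$, $\phi(x_i)$, and $P$, these two segments overlap, so $p_i\in\phi(x_i)$.
Choose $i$ such that $p_i$ is farthest from $\nu$.
Then $p_{i+1}\in\phi(y_i)\cap\phi(x_{i+1})$, which contradicts (C2).

So no edge is monochromatic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hardness thm}]
Given $H$, construct the frame $F$, and then construct the graph $G^{1/k}$ from Proposition \ref{realization prop}.
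For fixed $k$ this takes polynomial time.
If $H$ is $2$-colorable, then $F$ has a strong layout by Lemma \ref{completeness lemma}, and so $\tl(G^{1/k})\leq3k$.
If $H$ is not $6$-colorable, then $F$ has no layout by Lemma \ref{soundness lemma}, and so $\tl(G^{1/k})\geq5k$.
The theorem follows from Theorem \ref{DRS thm} with $c=6$.
\end{proof}

\end{document}
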